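# A short proof of the lower bound for the height of a rational function at $S$-unit points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a rational function of two variables whose numerator or denominator has a nonzero constant term. Corvaja and Zannier proved that at $S$-unit points, off finitely many translates of subtori, the height of $f$ is essentially at least the height of each of its monomials. The earlier proofs combine an upper bound for a g.c.d. with a lower bound for sums of $S$-units. We give a direct proof which needs neither. The Subspace Theorem is applied to a single vector, and the linear forms are just monomial multiples of the numerator and the denominator. The argument is the same in any number of variables, and the g.c.d. bounds of Corvaja–Zannier and Levin follow from it.

AMS Classification: 11J25, 11J87.

Key words: Heights, $S$-units, Subspace Theorem, Newton polytope.

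## §1 Introduction

Let $a,b>1$ be multiplicatively independent integers. Bugeaud, Corvaja and Zannier [2] showed that $\gcd(a^n-1,b^n-1)$ grows more slowly than any exponential in $n$, and this was extended to $S$-units in [3] and [8]. In [4], Corvaja and Zannier recast these results as lower bounds for the height of a rational function $f=p/q$ on a finitely generated subgroup of $\mathbf G_m^2$.

Their proof, recalled in the recent paper [5], rests on the decomposition
$$h(p:q)=h(1:p:q)-\log\gcd(p,q),$$
which also serves to define the g.c.d. of two algebraic numbers. The first term is bounded from below by an estimate for sums of $S$-units going back to Evertse [6]. The second is bounded from above, separately inside and outside $S$, and the part outside $S$ is reduced by elimination to the pair $u-1,v-1$.

Later work has concentrated on the g.c.d. Levin [11] bounded it in any number of variables, using monomial bases of the quotient by the ideal $(p,q)$ and an estimate for its Hilbert function; see also [16]. Wang and Yasufuku [15] obtained it from the theorem of Ru and Vojta on a blow-up. Silverman [14] linked it to Vojta's conjecture, a proof of which has just been announced [13]. None of these results is used below.

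The present note has two aims:

(i) *to prove the Main Theorem of* [4] *directly, without the above decomposition*;

(ii) *to recover the g.c.d. bound from it, reversing the usual order.*

The number of variables plays no role, so we leave it arbitrary. Throughout, $h$ is the absolute logarithmic height, $\Gamma$ is a finitely generated subgroup of $\mathbf G_m^n(\overline{\mathbf Q})$, and $0<\epsilon<1$. A point counts as a translate of the trivial subtorus.

**Theorem 1.** *Let $f=p/q$, with $p,q\in\overline{\mathbf Q}[X_1,\dots,X_n]$ coprime, and let $T_1,\dots,T_N$ be the monomials occurring in $p$ or in $q$. There is a finite union $Z$ of translates of proper subtori of $\mathbf G_m^n$ such that every $\mathbf u\in\Gamma\setminus Z$ satisfies $q(\mathbf u)\neq0$ and*
$$h(f(\mathbf u))\ \ge\ (1-\epsilon)\,h\big(T_1(\mathbf u):\dots:T_N(\mathbf u)\big).\tag{1.1}$$

This is sharp, since $h(f(\mathbf u))\le h(T_1(\mathbf u):\dots:T_N(\mathbf u))+O(1)$. A first consequence is the g.c.d. bound of [4] (for $n=2$) and of [11].

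**Corollary 1.** *Let $p,q$ be coprime nonconstant polynomials, not both zero at the origin. For $\mathbf u\in\Gamma$ outside a finite union of translates of proper subtori,*
$$h(1:p(\mathbf u):q(\mathbf u))-h(p(\mathbf u):q(\mathbf u))\ \le\ \epsilon\max_i h(u_i).\tag{1.2}$$

A second consequence is the Main Theorem of [4].

**Main Theorem.** *Let $n=2$, let $f\in\overline{\mathbf Q}(X,Y)$ be written in lowest terms, and assume that $1$ is among the monomials $T_1,\dots,T_N$ of its numerator and denominator.*

*(a) The points $(u,v)\in\Gamma$ with*
$$h(f(u,v))<(1-\epsilon)\max_i h(T_i(u,v))\tag{1.3}$$
*have as Zariski closure a finite union of translates of proper subtori of $\mathbf G_m^2$.*

*(b) If the $T_i$ are not all powers of a single monomial, then for $(u,v)\in\Gamma$ outside a finite union of such translates,*
$$h(f(u,v))>(1-\epsilon)\max\left\{\frac{h(u)}{\deg_Yf},\ \frac{h(v)}{\deg_Xf}\right\}.\tag{1.4}$$

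Inequality (1.4) is stronger by a factor $2$ than its counterpart (1.5) in [4]. The hypothesis in (b) is not printed in the arXiv text of [4], but the proof there uses it, and it is necessary with or without the factor $2$. Indeed, suppose $f=\varphi(X^aY^b)$. If $ab=0$, one of the denominators in (1.4) vanishes. If $a,b>0$, then $f$ is constant on each curve $X^aY^b=2^{bj}$, and this curve contains the points $(2^{bk},2^{j-ak})$, of unbounded height. So the inequality fails on a Zariski-dense subset of $\langle2\rangle^2$.

Here is the idea of the proof. Consider the polynomials $pX^a$ and $qX^a$, with $a$ in a large multiple of the Newton polytope. The relations $(gp)q=(gq)p$ make almost half of them redundant, and at each place $\mu\in S$ we may choose which ones to discard. Up to factors which cancel by the product formula, each polynomial kept costs $\max\{|p(\mathbf u)|_\mu,|q(\mathbf u)|_\mu\}$, and a suitable choice makes each polynomial discarded save $\max_i|T_i(\mathbf u)|_\mu$. The Subspace Theorem then gives, up to a small error,
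$$(\text{number kept})\cdot h(f(\mathbf u))\ \ge\ (\text{number discarded})\cdot h\big(T_1(\mathbf u):\dots:T_N(\mathbf u)\big).$$
The two numbers have ratio close to $1$, and this is (1.1).

The novelty claimed is in the proof rather than in the statements, and several ingredients are borrowed. Spaces of the form $pR+qR$, with $R$ spanned by monomials, underlie [2] and [4] and are explicit in [11]. Monomial bases depending on the place are used by Evertse and Ferretti [7] and in [11]. The closest antecedent is a lemma of Levin and Wang [12, §2.4], of which Lemma 1 below is the version for Newton polytopes. In [12] that basis serves to estimate orders of vanishing in Nevanlinna theory, while the linear forms are still those of [11]. Our point is to take this basis itself as the system of linear forms. Then the quotient ring, the separate estimate inside $S$ and the bound for sums of $S$-units all become unnecessary.

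## §2 Proofs

Let $K$ be a number field and $S$ a finite set of its places, containing the archimedean ones. For $\mathbf x\in K^r$ put $|\mathbf x|_\mu=\max_i|x_i|_\mu$. The absolute values are normalized so that the product formula holds and $h(\mathbf x)=\sum_\mu\log|\mathbf x|_\mu$ is the absolute projective height of $\mathbf x\ne0$. We quote two classical theorems.

**Subspace Theorem** (Schmidt, Schlickewei; see [1, Thm. 7.2.2]). *Let $r\ge2$ and $\delta>0$. For each $\mu\in S$ let $L_{1,\mu},\dots,L_{r,\mu}$ be independent linear forms in $r$ variables over $K$. Then every $\mathbf x\in K^r$ outside a finite union of hyperplanes satisfies*
$$\sum_{\mu\in S}\sum_{i=1}^r\log\frac{|L_{i,\mu}(\mathbf x)|_\mu}{|\mathbf x|_\mu}\ \ge\ -(r+\delta)h(\mathbf x).$$

Adding $r\,h(\mathbf x)$ to both sides, we obtain the form that we shall use:
$$\sum_{\mu\in S}\sum_{i=1}^r\log|L_{i,\mu}(\mathbf x)|_\mu+r\sum_{\mu\notin S}\log|\mathbf x|_\mu\ \ge\ -\delta\,h(\mathbf x).\tag{2.1}$$

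**Laurent's Theorem** ([10]; for $n=2$ due to Lang, see [9]). *The Zariski closure of any subset of $\Gamma$ is a finite union of translates of subtori.*

As in the earlier proofs, this second theorem serves only to describe an exceptional set already known not to be dense.

Let $p,q\in K[X_1,\dots,X_n]$ be coprime, with $p/q$ nonconstant, and let $E\subset\mathbf N^n$ be the set of exponents occurring in $p$ or $q$. For $w\in\mathbf R^n$, let $\deg_w g$ be the maximum of $w\cdot a$ over the exponents $a$ of a polynomial $g$, with $\deg_w0=-\infty$. This degree is additive on products. For integers $m\ge1$ put
$$d(w)=\max_{e\in E}\,w\cdot e=\max\{\deg_wp,\deg_wq\},$$
$$A_m=\{a\in\mathbf N^n:\ w\cdot a\le m\,d(w)\ \text{ for all } w\in\mathbf R^n\}.$$
Thus $A_m$ is the set of lattice points in $m$ times the convex hull of $E$. Let $N_m=\#A_m$, and let $R_m$ be the $K$-span of the monomials $X^a$ with $a\in A_m$.

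We have $me\in A_m$ and $e+A_m\subset A_{m+1}$ for every $e\in E$. Taking for $w$ the coordinate vectors, we get
$$1\le N_m\le(mD+1)^n,\qquad D=\max\{\deg p,\deg q\}.\tag{2.2}$$
Finally, $\max\{\deg_w(gp),\deg_w(gq)\}=\deg_wg+d(w)$ for every polynomial $g$ and every $w$. Therefore
$$g\in R_m\iff gp,\ gq\in R_{m+1}.\tag{2.3}$$

**Lemma 1.** *The space $V=pR_{m+1}+qR_{m+1}$ has dimension $r=2N_{m+1}-N_m$. For every $w\in\mathbf R^n$ there is an $e\in E$ with $w\cdot e=d(w)$ such that, possibly after exchanging $p$ and $q$, the polynomials*
$$qX^a\quad(a\in A_{m+1}),\qquad pX^b\quad\big(b\in A_{m+1}\setminus(e+A_m)\big)\tag{2.4}$$
*form a basis of $V$.*

*Proof.* By coprimality and (2.3), the solutions $F,G\in R_{m+1}$ of $Fq+Gp=0$ are exactly the pairs $(F,G)=(-gp,gq)$ with $g\in R_m$. This gives the dimension.

Order the exponents $a$ by the value of $w\cdot a$, breaking ties lexicographically. The leading exponent of a product is then the sum of the leading exponents. Let $e$ be the largest element of $E$. Then $w\cdot e=d(w)$, and $e$ is the leading exponent of $p$ or of $q$, say of $q$.

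In a nontrivial relation $Fq+Gp=0$ as above, $G=gq$ has its leading exponent in $e+A_m$. Hence the polynomials (2.4) are linearly independent. There are $r$ of them, so they form a basis. ∎

*Proof of Theorem 1.* If $f$ is constant, then $N=1$ and there is nothing to prove. Otherwise choose $K$ and $S$ so that $p,q$ are defined over $K$ and the points of $\Gamma$ have $S$-unit coordinates. By (2.2) the sequence $N_m$ does not grow exponentially, so we can fix $m$ with
$$N_{m+1}\le(1+\epsilon/4)N_m.$$
Let $V$ and $r$ be as in Lemma 1. Then $2\le r\le(1+\epsilon/2)N_m$. Put $\delta=\epsilon/(4(m+1))$.

Fix one basis $\phi_1,\dots,\phi_r$ of $V$ of the shape (2.4), and for $\mathbf u\in\Gamma$ set
$$\mathbf x=(\phi_1(\mathbf u),\dots,\phi_r(\mathbf u)).$$
Any basis of the shape (2.4) consists of $r$ independent linear forms in the $\phi_i$. There are only finitely many ways to assign such a basis to each $\mu\in S$, and we apply the Subspace Theorem to all of them. Each exceptional hyperplane gives an equation $\sum c_i\phi_i(\mathbf u)=0$, where the polynomial $\sum c_i\phi_i$ is nonzero because the $\phi_i$ are independent. Let $\Phi$ be the product of these polynomials and of $q$.

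From now on, let $\mathbf u\in\Gamma$ with $\Phi(\mathbf u)\ne0$. Then (2.1) holds for every assignment of bases. For each place $\mu$ put
$$w_\mu=(\log|u_1|_\mu,\dots,\log|u_n|_\mu),\qquad \lambda_\mu=\log\max\{|p(\mathbf u)|_\mu,|q(\mathbf u)|_\mu\},$$
so that $\log|\mathbf u^a|_\mu=w_\mu\cdot a$. We have $w_\mu=0$ for $\mu\notin S$, and
$$\sum_{\mu\in S}w_\mu=0,\qquad\sum_\mu\lambda_\mu=h(f(\mathbf u)),\qquad\sum_{\mu\in S}d(w_\mu)=h\big(T_1(\mathbf u):\dots:T_N(\mathbf u)\big)=:h_T.\tag{2.5}$$
Each $\phi_i$ is $pX^a$ or $qX^a$ with $a\in A_{m+1}$. Hence $\log|\mathbf x|_\mu\le\lambda_\mu+(m+1)d(w_\mu)$ at every place, and so
$$\log|\mathbf x|_\mu\le\lambda_\mu\quad(\mu\notin S),\qquad h(\mathbf x)\le h(f(\mathbf u))+(m+1)h_T.\tag{2.6}$$

At $\mu\in S$ we use the basis that Lemma 1 provides for $w=w_\mu$. The exponents $a$ and $b$ listed in (2.4) add up to $\sigma-N_me$, where
$$\sigma=2\sum_{a\in A_{m+1}}a-\sum_{a\in A_m}a$$
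does not depend on $\mu$. Since $w_\mu\cdot e=d(w_\mu)$, the corresponding linear forms satisfy
$$\sum_{i=1}^r\log|L_{i,\mu}(\mathbf x)|_\mu\ \le\ r\lambda_\mu+w_\mu\cdot\sigma-N_m\,d(w_\mu).\tag{2.7}$$

Insert (2.6) and (2.7) in (2.1). By (2.5) the terms $w_\mu\cdot\sigma$ cancel, and we are left with
$$r\,h(f(\mathbf u))-N_mh_T\ \ge\ -\delta\big(h(f(\mathbf u))+(m+1)h_T\big).$$
As $h_T\ge0$ and $N_m\ge1$, it follows that
$$h(f(\mathbf u))\ \ge\ \frac{N_m-\epsilon/4}{r+\delta}\,h_T\ \ge\ \frac{1-\epsilon/4}{1+3\epsilon/4}\,h_T\ \ge\ (1-\epsilon)\,h_T.$$

Let $Z$ be the Zariski closure of $\{\mathbf u\in\Gamma:\Phi(\mathbf u)=0\}$. By Laurent's Theorem it is a finite union of translates of subtori, and these are proper because $\Phi\ne0$. ∎

*Proof of Corollary 1.* Here $1$ is one of the $T_i$, so $1,p,q$ are linear combinations of the $T_i$. Thus $h(1:p(\mathbf u):q(\mathbf u))\le h_T+O(1)$. Also $h_T\le nD\max_ih(u_i)$. By Theorem 1, with $\epsilon/(2nD)$ in place of $\epsilon$, the left side of (1.2) is at most $\frac\epsilon2\max_ih(u_i)+O(1)$ outside $Z$. This gives (1.2) except at points of $\Gamma$ of bounded height, which are finite in number. ∎

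*Proof of the Main Theorem.* (a) Since $1$ is one of the $T_i$, we have $h(T_i(u,v))\le h_T$ for all $i$. Hence the solutions of (1.3) lie in the set $Z$ of Theorem 1. By Laurent's Theorem their closure is a finite union of translates of subtori, which are proper because they lie in $Z$.

(b) We use the same identity as in [4, Lemma 2]. By hypothesis, two of the monomials, say $T=X^iY^j$ and $T'=X^kY^l$, have $il\ne jk$. From $T^l/T'^{\,j}=X^{il-jk}$ we get, at the point $(u,v)$,
$$h(u)\le h(T^l:T'^{\,j})\le\max\{j,l\}\,h(1:T:T')\le(\deg_Yf)\,h_T.$$
In the same way $h(v)\le(\deg_Xf)\,h_T$. Now apply Theorem 1 with $\epsilon/2$, and discard the finitely many points of $\Gamma$ with $h(u)=h(v)=0$. This gives (1.4). ∎

**Remark.** Theorem 1 of [4] adds to Corollary 1, for $n=2$, that the one-dimensional exceptional translates belong to an effectively computable finite list. This is not part of the Main Theorem, but it can be checked directly.

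Assume $p(0,0)\neq0$, say. Let $C$ be a one-dimensional translate containing infinitely many points of $\Gamma$ which violate (1.2). Parametrize it by $t\mapsto(\alpha t^a,\beta t^b)$, with $a,b$ coprime and $(\alpha,\beta)\in\Gamma$. The points in question then have $t\in K$ and $h(t)\to\infty$. Let $P(t),Q(t)$ be the restrictions of $p,q$ to $C$.

Suppose first that the constant term of $P$ vanishes. Then $(a,b)$ is orthogonal to a nonzero exponent of $p$, which leaves finitely many directions. For each of them, the vanishing is a nontrivial polynomial equation for $\alpha^b\beta^{-a}$, and this number determines $C$.

Otherwise $P$ has no zero at $0$ or $\infty$. Comparing the degrees of the maps $(1:P:Q)$ and $(P:Q)$, we see that the left side of (1.2) equals $k\,h(t)+O(1)$, where
$$k=\dim\overline{\mathbf Q}[t^{\pm1}]/(P,Q)\le\dim\overline{\mathbf Q}[X^{\pm1},Y^{\pm1}]/(p,q)\le\deg p\cdot\deg q$$
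by Bézout's theorem. The right side equals $\epsilon\max\{|a|,|b|\}\,h(t)+O(1)$. Hence $k>0$, so $C$ passes through one of the finitely many common zeros of $p$ and $q$, and $\max\{|a|,|b|\}\le\deg p\cdot\deg q/\epsilon$.

## References

[1] E. Bombieri, W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[2] Y. Bugeaud, P. Corvaja, U. Zannier, An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$, *Math. Z.* **243** (2003), 79–84.

[3] P. Corvaja, U. Zannier, On the greatest prime factor of $(ab+1)(ac+1)$, *Proc. Amer. Math. Soc.* **131** (2003), 1705–1709.

[4] P. Corvaja, U. Zannier, A lower bound for the height of a rational function at $S$-unit points, *Monatsh. Math.* **144** (2005), 203–224; arXiv:math/0311030.

[5] P. Corvaja, U. Zannier, Rational and integral values of rational functions at rational points (with an appendix by D. Masser), arXiv:2608.28255.

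[6] J.-H. Evertse, On sums of $S$-units and linear recurrences, *Compositio Math.* **53** (1984), 225–244.

[7] J.-H. Evertse, R. G. Ferretti, A generalization of the Subspace Theorem with polynomials of higher degree, arXiv:math/0408381.

[8] S. Hernández, F. Luca, On the largest prime factor of $(ab+1)(ac+1)(bc+1)$, *Bol. Soc. Mat. Mexicana* **9** (2003), 235–244.

[9] S. Lang, *Fundamentals of Diophantine Geometry*, Springer, 1983.

[10] M. Laurent, Équations diophantiennes exponentielles, *Invent. Math.* **78** (1984), 299–327.

[11] A. Levin, Greatest common divisors and Vojta's conjecture for blowups of algebraic tori, *Invent. Math.* **215** (2019), 493–533.

[12] A. Levin, J. T.-Y. Wang, Greatest common divisors of analytic functions and Nevanlinna theory on algebraic tori, *J. reine angew. Math.* **767** (2020), 77–107; arXiv:1903.03876.

[13] OpenAI, Vojta's conjecture and strong Bombieri–Lang, preprint, December 2026.

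[14] J. H. Silverman, Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups, *Monatsh. Math.* **145** (2005), 333–350.

[15] J. T.-Y. Wang, Y. Yasufuku, Greatest common divisors of integral points of numerically equivalent divisors, *Algebra Number Theory* **15** (2021), no. 1; arXiv:1907.09324.

[16] Z. Xiao, Greatest common divisors for polynomials in almost units and applications to linear recurrence sequences, arXiv:2110.01751.
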